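\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Uni}{\mathsf U}
\newcommand{\Hol}{\mathsf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bo}{\mathbf o}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

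\begin{document}

\title[Random Loewner chains]{Additive processes of holomorphic maps\\ and random Loewner chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60B15, 60J67, 32H02, 46L53}
\keywords{Loewner chain, additive process, convolution hemigroup, L\'evy--Khintchine representation, Schramm--Loewner evolution, monotone convolution}

\begin{abstract}
We determine the laws of all stochastically continuous random Loewner chains with independent increments, on an arbitrary bounded domain in $\C^d$. They correspond bijectively to generators with four components: a continuous path of automorphisms, a Herglotz term, a Gaussian covariance along the automorphism group, and a L\'evy measure on the univalent self-maps. No stationarity, differentiability or fixed point is assumed. Classical additive processes and deterministic Loewner chains, which Hasebe, Hotta and Murayama matched through their generators, thus become two cases of one formula. We also find necessary and sufficient conditions for the functional convergence of compositions of independent univalent maps. As applications, we derive a Loewner equation for every continuous evolution family on a bounded domain, we characterize SLE by Brownian scaling and stationary independent increments alone, and we obtain SLE as the central limit of monotone convolutions of random measures.
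\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is processes with independent increments in which the increments are holomorphic self-maps of a domain and addition is replaced by composition. Our aim is to prove for them the two basic theorems of the classical theory: the L\'evy--Khintchine representation and the limit theorem for triangular arrays.

Section~\ref{ss:back} reviews earlier work. Sections~\ref{ss:obj}--\ref{ss:main} give the problem, the method and the results, and Section~\ref{ss:out} describes the rest of the paper.

\subsection{Background}\label{ss:back}

Monotone convolution of probability measures on $\R$ is composition of their reciprocal Cauchy transforms. For this reason, monotone additive processes correspond to Loewner chains in the upper half-plane $\C^+$; see Franz, Hasebe and Schlei{\ss}inger \cite{FHS}, and Jekel \cite{Jek} for an operator-valued theory. Hasebe, Hotta and Murayama \cite{HHM} proved that each such chain has a generator, even if it is merely continuous in time, and that convergence of chains is equivalent to convergence of generators. Their generators are the same as those of classical additive processes on $\R$. Radial chains had been treated in \cite{HH}. Both papers use a common fixed point and the Herglotz--Nevanlinna formula.

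Continuous one-parameter semigroups of holomorphic maps are always differentiable \cite{BP,Aba}. In the non-autonomous theory, by contrast, absolute continuity is part of the definition \cite{BCD1,BCD2}. For merely continuous families on Riemann surfaces, see \cite{CD}.

Many Loewner chains of interest in probability are random and have independent increments in the ordinary sense. Examples are the Schramm--Loewner evolution (SLE) \cite{Sch}, its versions with L\'evy drivers \cite{GW} or with other M\"obius fields \cite{ITV}, and aggregation by independent particles \cite{HL,JST}. Schramm's principle identifies SLE among the chains generated by a continuous driving function. Scaling limits of particular random compositions were found in \cite{Bau,JST}. For deterministic compositions, Anshelevich and Williams \cite{AW} obtained a Bercovici--Pata theorem in the case of identical factors. Soong and Hasebe \cite{SH} recently showed that, with non-identical factors, every probability measure is a limit of an infinitesimal array for monotone convolution. A general limit theorem must therefore take the partial compositions into account.

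On a Lie group, processes with independent increments were classified by Hunt \cite{Hunt}, Stroock and Varadhan \cite{SV}, and Feinsilver \cite{Fei}. For infinite-dimensional spaces of maps, there are representation theorems for Brownian flows of diffeomorphisms \cite{Bax}, and for L\'evy flows under regularity assumptions on their infinitesimal characteristics \cite{FK}. We know of no earlier classification that covers the random Loewner chains with independent increments, even in one variable.

\subsection{Convolution hemigroups and objective of this paper}\label{ss:obj}

Fix a bounded domain $D\subset\C^d$ and an interval $I=[0,T]$. The half-plane is included through a Cayley transform. Let $\Hol$ be the semigroup of holomorphic self-maps of $D$, with the topology of locally uniform convergence. Let $\Uni\subset\Hol$ consist of the univalent maps, and put $G=\mathrm{Aut}(D)$.

Throughout, $S$ denotes either $\Uni$ or $\Hol$. When $S=\Hol$ we assume that $D$ is taut, as all bounded planar domains and all bounded convex domains are.

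For probability measures $\mu,\nu$ on $S$, let $\mu*\nu$ be the law of $\phi\circ\psi$, where $\phi\sim\mu$ and $\psi\sim\nu$ are independent. A \emph{convolution hemigroup} (CH) on $S$ is a weakly continuous family $(\mu_{s,t})_{0\le s\le t\le T}$ of probability measures such that
\[
\mu_{s,s}=\delta_{\id},\qquad \mu_{s,t}*\mu_{t,u}=\mu_{s,u}.
\]
A CH on $\Uni$ is the family of laws of the increments $f_{s,t}=f_s^{-1}\circ f_t$ of a random decreasing Loewner chain $(f_t)$ which has independent, stochastically continuous increments. The chains in \cite{HHM} give CHs of point masses. A classical additive process $Z$ on $\R$ gives a CH by $f_{s,t}(z)=z-(Z_t-Z_s)$.

\begin{question}\label{q}
Which CHs exist on $\Uni$, and when do compositions of independent small maps converge to one of them?
\end{question}

\subsection{Core idea}

The semigroup $S$ is usually infinite-dimensional. Nevertheless, an iteration argument of the kind used by H.~Cartan for automorphism groups (see \cite{Nar}) shows that $\phi-\id$ is controlled by its values at finitely many points. It follows that the tangent cone of $S$ at the identity is the sum of the Lie algebra of $G$ and a pointed cone with a compact base. This is the structure familiar from Lie semigroups \cite{HHL}. Displacements in the pointed cone cannot cancel, so they supply an intrinsic clock. They replace the monotone quantities used for time-changes in \cite{HH,HHM}.

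Along $G$ we center the increments and pass to a moving frame, as in \cite{SV,Fei}. Cauchy's estimates give the smoothness needed for Lindeberg's replacement method. The a priori bounds then follow from the uniqueness of generators by a rescaling argument.

\subsection{Role of univalence}

One difficulty has no counterpart for groups. A process may jump to the boundary of $D$ and return at once.

\begin{example}\label{ex}
Let $D$ be the unit disk, and let $\tau_s$ be the first point after $s$ of a Poisson process. Put $f_{s,t}(z)=e^{s-t}z$ if $\tau_s>t$, and $f_{s,t}\equiv e^{s-\tau_s}$ otherwise. The laws of these maps form a CH on $\Hol$. Its L\'evy measure ought to be concentrated at the constant map $1$, which is not in $\Hol$.
\end{example}

We prove in Proposition~\ref{p:univ} that this cannot happen for univalent maps. Our results on $\Uni$ are therefore unconditional. On $\Hol$ they hold for the \emph{conservative} CHs of Definition~\ref{d:array}.

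\subsection{Overview of main results}\label{ss:main}

Let $W$ be the cone of holomorphic vector fields on $D$ whose flows exist for all positive times. Then $\fg=W\cap(-W)$ is the Lie algebra of $G$. In Section~\ref{s:local} we fix a splitting $W=\fg\oplus W_0$, a basis $(X_a)$ of $\fg$, a truncated coordinate $\xi\colon S\to\fg$, and a bounded function $\beta$ on $S$. Up to constant factors,
\begin{equation}\label{e:beta}
\beta(\phi)\asymp\operatorname{dist}(\phi,\id)^2+\operatorname{dist}(\phi,G).
\end{equation}

\begin{definition}
A \emph{generator} is a quadruple $(g,V,A,\Pi)$ with the following properties:
\begin{enumerate}
\item $g\colon I\to G$ is continuous and $g_0=\id$;
\item $V\colon I\to W_0$ is continuous, $V_0=0$, and $V_t-V_s\in W_0$ for $s\le t$;
\item $A=(A^{ab}_t)$ is a continuous path of real symmetric matrices with $A_0=0$ and positive semidefinite increments;
\item $\Pi$ is a measure on $(S\setminus\{\id\})\times I$ such that $\int\beta\,d\Pi<\infty$ and $\Pi(S\times\{t\})=0$ for all $t$.
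\end{enumerate}
\end{definition}

Maps and vector fields act on $D^k$ coordinatewise, and we write $(vu)(\bz)=du(\bz)[v(\bz)]$ for a real function $u$ on $D^k$. A \emph{test function} is an element of $C_c^\infty(D^k)$ for some $k\ge1$. To a generator we attach the operators
\begin{equation}\label{e:L}
\begin{split}
L_{s,t}u={}&(V_t-V_s)u+\frac12\sum_{a,b}(A^{ab}_t-A^{ab}_s)X_aX_bu\\
&+\int_{S\times(s,t]}\bigl(u\circ\phi-u-\xi(\phi)u\bigr)\,\Pi(d\phi\,dr).
\end{split}
\end{equation}
For a CH, put $P_{s,t}h=\int h\circ\phi\,\mu_{s,t}(d\phi)$. We say that the CH \emph{has generator} $(g,V,A,\Pi)$ if
\begin{equation}\label{e:main}
(P_{s,t}h)\circ g_t^{-1}=h\circ g_s^{-1}+\int_s^t\bigl(L(dr)P_{s,r}h\bigr)\circ g_r^{-1}
\end{equation}
for all $s\le t$ and all test functions $h$. The integral is a limit of Riemann sums; see Section~\ref{ss:int}.

\begin{theorem}[L\'evy--Khintchine representation]\label{t:LK}
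Every CH on $\Uni$ has a unique generator, and every generator belongs to a unique CH on $\Uni$. If $D$ is taut, the same holds for the conservative CHs on $\Hol$.
\end{theorem}

Thus Gaussian noise occurs only along the automorphism group. By \eqref{e:beta}, small jumps have to be square summable along $G$ and summable transversally to $G$.

For the second half of Question~\ref{q}, we write a small random map as $\chi\circ m$, where $m\in G$ is nonrandom and $\E\xi(\chi)=0$. The \emph{characteristics} of an array consist of the partial products of the maps $m$ and three sums of expectations over the maps $\chi$ (Definition~\ref{d:char}). They play the role of the Gnedenko--Kolmogorov conditions.

\begin{theorem}[Limit theorem]\label{t:lim}
The partial compositions of an infinitesimal array in $\Uni$ converge in law to a given CH, uniformly in the time parameters, if and only if the characteristics of the array converge to the generator of that CH. If $D$ is taut, the same holds for conservative arrays and CHs in $\Hol$.
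\end{theorem}

In particular, the bijection on $\Uni$ is a homeomorphism (Corollary~\ref{c:homeo}). Section~\ref{s:app} contains the following applications.

\begin{itemize}
\item Every continuous evolution family on a bounded domain satisfies a Loewner equation after conjugation by a continuous path of automorphisms. After a further time-change it is locally Lipschitz (Theorem~\ref{t:det}).
\item Hunt's formula holds on $\Uni$ (Theorem~\ref{t:hunt}).
\item A nontrivial random Loewner chain on $\C^+$ with stationary independent increments and Brownian scaling is an SLE or a Brownian translation (Theorem~\ref{t:sle}). Continuity of paths, normalization at infinity, parametrization by capacity and local growth all become conclusions.
\item Monotone convolutions of i.i.d.\ random probability measures satisfy a central limit theorem whose limit is SLE (Theorem~\ref{t:clt}).
\end{itemize}

\subsection{Outline of the subsequent sections}\label{ss:out}

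Section~\ref{s:local} describes $S$ near the identity. Section~\ref{s:eq} studies \eqref{e:main} and proves that generators are unique. Section~\ref{s:suff} constructs a CH from a generator and proves the sufficiency in Theorem~\ref{t:lim}. Section~\ref{s:nec} treats the opposite direction and completes both proofs. Section~\ref{s:app} gives the applications.

\section{Self-maps near the identity}\label{s:local}

This section is deterministic. Let $\cO$ be the real Fr\'echet space of holomorphic maps $D\to\C^d$, and put $\|u\|_K=\sup_K|u|$ for compact $K$. We use Cartan's theorem that $G$ is a Lie group which acts smoothly on $D$ and whose Lie algebra is the space $\fg$ of complete holomorphic vector fields \cite[Chapter~9]{Nar}. The flow of $v\in W$ is written $e^{tv}$; it lies in $\Uni$.

\subsection{An estimate of Cartan type}

For compact $K\subset D$ and $c>0$, the set
\begin{equation}\label{e:cpt}
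\{\phi\in\Uni:\|\det\phi'\|_K\ge c\}
\end{equation}
is compact. Indeed, it is a normal family, and a limit $\phi$ of its elements $\phi_n$ has nowhere vanishing Jacobian by Hurwitz's theorem. Each value $\phi(z)$ is then taken by $\phi_n$ near $z$ for large $n$. Hence $\phi$ is injective and $\phi(D)\subset D$. If $D$ is taut, the sets $\{\phi\in\Hol:\phi(z)\in K\}$ are compact. In both cases $S$ is a locally compact Polish semigroup.

Fix a closed ball $B$ whose concentric double $2B$ lies in $D$. The sets
\[
N_\eta=\{\phi\in S:\|\phi-\id\|_B\le\eta\}
\]
are compact for small $\eta$, and their intersection is $\{\id\}$. So they form a neighborhood basis at $\id$. We always take $\eta$ smaller than the radius of $B$. By induction, the iterates of $\phi\in S$ then satisfy
\begin{equation}\label{e:iter}
\phi^j\in N_\eta\qquad\text{whenever } j\|\phi-\id\|_{2B}\le\eta.
\end{equation}

\begin{lemma}\label{l:cartan}
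There are $q\ge1$ and $\bo\in D^q$ such that the seminorm $\|u\|:=|u(\bo)|$ satisfies
\[
\|\phi-\id\|_K\le C_K\|\phi-\id\|,\qquad\phi\in S,
\]
for every compact $K\subset D$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that the closed $r$-neighborhood $K^r$ of $K$ lies in $D$. Choose $\eta$ so that every $\psi\in N_\eta$ satisfies $\|\psi-\id\|_K\le r$ and $\|\psi'-\mathrm{Id}\|_{K^r}\le1/2$. Let $\eps=\|\phi-\id\|_{2B}\in(0,\eta]$, and put
\[
n=\lfloor\eta/\eps\rfloor,\qquad H=\frac1n\sum_{j=0}^{n-1}\phi^j.
\]
By \eqref{e:iter}, $\|H'-\mathrm{Id}\|_{K^r}\le1/2$. For $z\in K$ the segment $[z,\phi(z)]$ lies in $K^r$, so
\[
\tfrac12|\phi(z)-z|\le|H(\phi(z))-H(z)|=\frac{|\phi^n(z)-z|}{n}\le\frac{2r\eps}{\eta}.
\]
Since $D$ is bounded, we obtain $\|\phi-\id\|_K\le C_K\|\phi-\id\|_{2B}$ for all $\phi\in S$. By Cauchy's estimate, $\phi-\id$ has Lipschitz constant at most $C\|\phi-\id\|_{2B}$ on $2B$. It now suffices to let $\bo$ list a finite $(2C)^{-1}$-net of $2B$.
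\end{proof}

\subsection{The tangent cone}

\begin{lemma}\label{l:cone}
The set $W$ consists exactly of the limits in $\cO$ of sequences $c_n(\phi_n-\id)$ with $\phi_n\in S$ and $c_n\to\infty$. It is a closed convex cone, and $\|v\|_K\le C_K\|v\|$ for $v\in W$.
\end{lemma}

\begin{proof}
Every $v\in W$ is the limit of $n(e^{v/n}-\id)$. Conversely, let $c_n(\phi_n-\id)\to v$. By \eqref{e:iter} there is $t_0>0$ such that the maps $\phi_n^j$, $j\le t_0c_n$, lie in a compact subset of $S$. For each $z\in D$, the points $\phi_n^j(z)$ therefore stay in a compact subset of $D$. They form approximate Euler polygons for $\dot z=v(z)$ with step $1/c_n$. By the Arzel\`a--Ascoli theorem, this equation has a solution on $[0,t_0]$ for every initial point. Hence $v\in W$.

Closedness follows by a diagonal argument. Convexity follows from $n(e^{v/n}\circ e^{\tilde v/n}-\id)\to v+\tilde v$. The inequality follows from Lemma~\ref{l:cartan}.
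\end{proof}

In particular, $\|\cdot\|$ is a Euclidean norm on $\fg$. Let $(X_a)$ be an orthonormal basis. Identify $\fg$ with its image $\fg(\bo)\subset\C^{dq}$, and let $\pi\colon\C^{dq}\to\fg$ be the real orthogonal projection. We write $\pi u=\pi(u(\bo))$ for $u\in\cO$ and put
\[
W_0=W\cap\ker\pi,\qquad\Sigma=\{v\in W_0:\|v\|=1\}.
\]
Then $W=\fg\oplus W_0$, and $\Sigma$ is compact by Montel's theorem.

The convex hull of $\Sigma(\bo)$ does not contain $0$. Otherwise a convex combination $\sum c_iv_i$ of elements of $\Sigma$, with $c_1>0$, would vanish by Lemma~\ref{l:cone}. This would give $-v_1\in W$, and so $v_1\in\fg\cap\ker\pi=\{0\}$. By separation in $\C^{dq}$, there is a real linear functional $\ell$ on $\cO$, depending only on $u(\bo)$, such that
\begin{equation}\label{e:ell}
\ell(v)\ge2\|v\|,\qquad v\in W_0.
\end{equation}

\subsection{Coordinates}

For $\by$ near $\bo$, the implicit function theorem gives a unique small solution $X=\Xi(\by)\in\fg$ of $\pi(e^{-X}(\by)-\bo)=0$. We multiply $\Xi$ by a cutoff which equals $1$ near $\bo$, so that its components become test functions. Note that
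\begin{equation}\label{e:Xi}
d\Xi(\bo)=\pi,\qquad\Xi(e^X(\bo))=X\quad\text{for small }X\in\fg.
\end{equation}
For $\phi\in S$ define
\begin{gather*}
\xi(\phi)=\Xi(\phi(\bo)),\qquad w(\phi)=e^{-\xi(\phi)}\circ\phi-\id,\\
\beta(\phi)=\|\xi(\phi)\|^2+\max\{\ell(w(\phi)),\|w(\phi)\|\}.
\end{gather*}
These functions are bounded and continuous. Since $\id+w(\phi)\in S$, Lemma~\ref{l:cartan} gives
\begin{equation}\label{e:w}
\|w(\phi)\|_K\le C_K\beta(\phi).
\end{equation}
Hence the sets $\{\beta<\eps\}$ form a neighborhood basis at $\id$. Near $\id$, the vector $w(\phi)(\bo)$ is a smooth function of $\phi(\bo)$ which vanishes for $\phi\in G$. Together with $\phi=e^{\xi(\phi)}\circ(\id+w(\phi))$, this gives \eqref{e:beta} for distances measured by $\|\cdot\|$.

\begin{lemma}\label{l:w}
In a neighborhood of $\id$ we have $\beta=\|\xi\|^2+\ell(w)$. For every compact $K$,
\[
\inf_{v\in W_0}\|w(\phi)-v\|_K=o(\beta(\phi))\qquad(\phi\to\id).
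\]
\end{lemma}

\begin{proof}
Let $\phi_n\to\id$ with $w(\phi_n)\ne0$. The sequence $w(\phi_n)/\|w(\phi_n)\|$ is normal by Lemma~\ref{l:cartan}, and it eventually lies in $\ker\pi$. By Lemma~\ref{l:cone}, all its limit points are in $\Sigma$. This and \eqref{e:ell} give both assertions.
\end{proof}

\section{The integral equation}\label{s:eq}

We first record the continuity properties of the operators \eqref{e:L}. We then show how to recover a generator from its CH.

\subsection{Estimates on test functions}\label{ss:int}

For a test function $h$ on $D^k$, let $\cF_h$ be the closure in $C^\infty(D^k)$ of the set of all functions $\E[h\circ\Phi]$, where $\Phi$ is a random element of $S$. By Cauchy's estimates, $\cF_h$ is a compact metrizable space. Its topology is therefore that of pointwise convergence. Its elements are bounded by $\|h\|_\infty$, and it is stable under $u\mapsto\E[u\circ\Phi]$.

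Fix a compact $K\subset D^k$. For $\zeta=(u,\bz)\in\cF_h\times K$ put
\[
R_\zeta(\phi)=\bigl(u\circ\phi-u-\xi(\phi)u\bigr)(\bz),\qquad L_{s,t}[\zeta]=L_{s,t}u(\bz).
\]

\begin{lemma}\label{l:R}
Uniformly in $\zeta\in\cF_h\times K$ and $\phi\in S$,
\begin{equation}\label{e:taylor}
R_\zeta(\phi)=w(\phi)u(\bz)+\tfrac12\xi(\phi)^2u(\bz)+O(\beta(\phi)^{3/2}).
\end{equation}
In particular, $|R_\zeta|\le C\beta$. Given $\eps>0$ and a compact $Q\subset S$, we have
\begin{equation}\label{e:Rcont}
|R_\zeta-R_{\zeta'}|\le(\eps+2C\mathbf 1_{S\setminus Q})\beta
\end{equation}
whenever $\zeta$ and $\zeta'$ are sufficiently close.
\end{lemma}

\begin{proof}
Near $\id$, expand $u\circ\phi=(u\circ e^\xi)\circ(\id+w)$ by Taylor's formula and use \eqref{e:w}. The remainder is $O(\|\xi\|^3+\|\xi\|\|w\|+\|w\|^2)$. Away from $\id$, all terms in \eqref{e:taylor} are bounded and $\beta$ is bounded below.

For small $\eta$, formula \eqref{e:taylor} gives \eqref{e:Rcont} on $\{\beta\le\eta\}$. On the compact set $Q\cap\{\beta\ge\eta\}$, it follows from the joint continuity of $R$.
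\end{proof}

A generator defines a finite atomless measure on $I$ by
\begin{equation}\label{e:lambda}
\lambda(s,t]=\ell(V_t-V_s)+\operatorname{tr}(A_t-A_s)+\int_{S\times(s,t]}\beta\,d\Pi.
\end{equation}
By \eqref{e:ell} and Lemmas~\ref{l:cone} and \ref{l:R}, we have $|L_{s,t}[\zeta]|\le C\lambda(s,t]$. Moreover, for each $\eps>0$ there is a measure $\lambda_\eps$ on $I$, of total mass at most $\eps$, such that
\begin{equation}\label{e:Lcont}
|L_{s,t}[\zeta]-L_{s,t}[\zeta']|\le\lambda_\eps(s,t]\qquad\text{for all }s\le t
\end{equation}
whenever $\zeta$ and $\zeta'$ are sufficiently close. So the Riemann sums for $\int_s^tL(dr)[\zeta(r)]$ converge for every continuous path $\zeta$. The integral in \eqref{e:main} is the case $\zeta(r)=(P_{s,r}h,g_r^{-1}(\bz))$.

\subsection{Centering and uniqueness of the generator}

\begin{lemma}\label{l:center}
There are a closed ball $\mathfrak b\subset\fg$ about $0$ and $\eps_0>0$ with the following property. If $\phi$ is a random map with $\E\beta(\phi)\le\eps_0$, then $\E\xi(\phi\circ e^{-X})=0$ has exactly one solution $X^*\in\mathfrak b$. It satisfies
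\begin{equation}\label{e:center}
\|X-X^*\|\le2\|\E\xi(\phi\circ e^{-X})\|,\qquad X\in\mathfrak b.
\end{equation}
\end{lemma}

\begin{proof}
On a small ball $\mathfrak b$, the maps $X\mapsto X+\Xi(\phi(e^{-X}(\bo)))$ are bounded in $C^1$ uniformly in $\phi\in S$. By \eqref{e:Xi} they tend to $0$ in $C^1$ as $\phi\to\id$. For small $\eps_0$, their expectation is therefore a $\frac12$-contraction of $\mathfrak b$ into itself.
\end{proof}

We call $e^{X^*}$ the \emph{center} of $\phi$. By \eqref{e:center}, it tends to $\id$ as $\E\beta(\phi)\to0$.

\begin{proposition}\label{p:uniq}
A CH has at most one generator.
\end{proposition}

\begin{proof}
Let $(g,V,A,\Pi)$ be a generator of $(\mu_{s,t})$. Put $t_j=jT/n$ and $\gamma_j=g_{t_{j-1}}^{-1}g_{t_j}$, and let $\phi_j\sim\mu_{t_{j-1},t_j}$. Equation \eqref{e:main}, evaluated at $g_{t_{j-1}}(\bz)$, reads
\[
\E h(\phi_j\gamma_j^{-1}(\bz))-h(\bz)=\int_{t_{j-1}}^{t_j}L(dr)\bigl[(P_{t_{j-1},r}h,\ g_r^{-1}g_{t_{j-1}}(\bz))\bigr].
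\]
The argument of $L(dr)$ tends to $(h,\bz)$ uniformly as $n\to\infty$. By \eqref{e:Lcont},
\begin{equation}\label{e:recover}
\sum_j\bigl|\E h(\phi_j\gamma_j^{-1}(\bz))-h(\bz)-L_{t_{j-1},t_j}h(\bz)\bigr|\to0.
\end{equation}

Take $\bz=\bo$, and let $h$ run through the components of $\Xi$. By \eqref{e:Xi}, all three terms of $L_{s,t}\Xi(\bo)$ vanish. Hence $\sum_j\|\E\xi(\phi_j\gamma_j^{-1})\|\to0$. Let $m_j$ be the center of $\phi_j$. By \eqref{e:center}, the sum of the distances from $m_j\gamma_j^{-1}$ to $\id$ tends to zero, in a left-invariant Riemannian metric on $G$. As $g(I)$ is compact,
\[
m_1\cdots m_j\,g_{t_j}^{-1}=\prod_{i=1}^j g_{t_{i-1}}(m_i\gamma_i^{-1})g_{t_{i-1}}^{-1}\to\id
\]
uniformly in $j$. Thus the CH determines $g$, and then it determines $L$ by \eqref{e:recover}.

Let $\bz$ be a tuple which extends $\bo$. The values $L_{0,t}h(\bz)$, for $h$ vanishing near $\bz$, determine the image of $\Pi(\,\cdot\times(0,t])$ under $\phi\mapsto\phi(\bz)$. These images determine $\Pi$. What remains of $L$ is a differential operator. Its second-order part at $\bo$ determines $A$, because the vectors $X_a(\bo)$ are linearly independent. Finally $V$ is determined.
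\end{proof}

\section{From generators to hemigroups}\label{s:suff}

In this section we prove that convergence of characteristics implies convergence of compositions. An explicit array then produces a CH for each generator.

\subsection{Arrays and their characteristics}

\begin{definition}\label{d:array}
An \emph{array} consists, for each $n$, of finitely many independent random maps $\phi_{n,j}\in S$ and nonrandom times $0<t_{n,1}<t_{n,2}<\dots\le T$. We usually drop the index $n$. The symbol $\sum_{(s,t]}$ denotes the sum over those $j$ with $s<t_j\le t$. We write $\Phi^n_{s,t}$ for the composition of the corresponding $\phi_j$, with indices increasing from left to right.

The array is \emph{infinitesimal} if $\max_j\E\beta(\phi_j)\to0$. It is \emph{conservative} if
\[
\inf_{Q\subset S\text{ compact}}\ \limsup_{n\to\infty}\sum_j\Prob(\phi_j\notin Q)=0.
\]
It \emph{converges} to a CH $(\mu_{s,t})$ if the law of $\Phi^n_{s,t}$ tends weakly to $\mu_{s,t}$, uniformly in $(s,t)$.

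The \emph{standard array} of a CH has $t_j=jT/n$ and $\phi_j\sim\mu_{t_{j-1},t_j}$. A CH is called \emph{conservative} if its standard array is conservative.
\end{definition}

The standard array of a CH converges to that CH, and every convergent array is infinitesimal. The CH of Example~\ref{ex} is not conservative.

\begin{definition}\label{d:char}
An array is \emph{factorized} if we are given $\phi_j=\chi_j\circ m_j$, where $m_j\in G$ is nonrandom and $\E\xi(\chi_j)=0$. Let $g^n_t$ be the ordered product of the $m_j$ with $t_j\le t$. We say that \emph{the characteristics converge} to a generator $(g,V,A,\Pi)$ if $g^n\to g$ uniformly and, for each $t\in I$,
\begin{align}
\sum_{(0,t]}\E w(\chi_j)&\to V_t+\int_{S\times(0,t]}w\,d\Pi\quad\text{in }\cO,\tag{C1}\label{C1}\\
\sum_{(0,t]}\E[\xi(\chi_j)\otimes\xi(\chi_j)]&\to A_t+\int_{S\times(0,t]}\xi\otimes\xi\,d\Pi,\tag{C2}\label{C2}\\
\sum_{(0,t]}\E F(\chi_j)&\to\int_{S\times(0,t]}F\,d\Pi.\tag{C3}\label{C3}
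\end{align}
Here $F$ is any bounded continuous function on $S$ which vanishes near $\id$. In Theorem~\ref{t:lim}, $m_j$ is taken to be the center of $\phi_j$.
\end{definition}

Put $\lambda^n(s,t]=\sum_{(s,t]}\E\beta(\chi_j)$. If the characteristics converge, then Lemma~\ref{l:w} and \eqref{e:lambda} give
\begin{equation}\label{e:lambdan}
\lambda^n(0,t]\to\lambda(0,t].
\end{equation}
This convergence is uniform in $t$, since the functions are monotone and the limit is continuous. By \eqref{C3}, the array $(\chi_j)$ is conservative.

For a factorized array we also put $\psi_j=g^n_{t_j-}\circ\chi_j\circ(g^n_{t_j-})^{-1}$. The compositions of these maps are
\[
\Psi^n_{s,t}=g^n_s\circ\Phi^n_{s,t}\circ(g^n_t)^{-1}.
\]

\begin{lemma}\label{l:exit}
Suppose that all $g^n_t$ lie in one compact subset of $G$. Let $N$ be a compact neighborhood of $\id$ in $S$. There is a constant $C$ such that, for all $n$, all $s\le t$ and all compact $Q\ni\id$,
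\begin{align}
\Prob(\Psi^n_{r,t}\notin N\text{ for some }r\in[s,t])&\le C\lambda^n(s,t],\label{e:exit1}\\
\Prob(\Psi^n_{r,t}\notin NQN\text{ for some }r\in[s,t])&\le C^2\lambda^n(s,t]^2+\sum_{(s,t]}\Prob(\psi_j\notin Q).\label{e:exit2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cartan}, there is a test function $0\le h\le1$ with $h(\bo)=1$ and $h(\phi(\bo))=0$ for $\phi\notin N$. Let $\by\in N(\bo)$ and $\gamma=g^n_{t_j-}$. Since $\E\xi(\chi_j)=0$, Lemma~\ref{l:R} gives
\[
|\E h(\psi_j(\by))-h(\by)|=|\E R_{(h\circ\gamma,\gamma^{-1}(\by))}(\chi_j)|\le C\,\E\beta(\chi_j).
\]
Let $r$ decrease from $t$ to $s$, and stop $h(\Psi^n_{r,t}(\bo))$ when $\Psi^n_{r,t}$ first leaves $N$. Optional stopping yields \eqref{e:exit1}.

After this exit, start a new composition with the remaining factors, which are independent of those already used. If the new composition stays in $N$ and all $\psi_j$ are in $Q$, then every $\Psi^n_{r,t}$ is in $NQN$. This proves \eqref{e:exit2}.
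\end{proof}

\subsection{Convergence of compositions}

\begin{proposition}\label{p:conv}
Suppose that the characteristics of a factorized array converge to a generator. Then exactly one CH has this generator. It is conservative, and the array converges to it.
\end{proposition}

\begin{proof}
\emph{Compactness.} Let $\eps>0$. The array $(\psi_j)$ is conservative, so we can choose $Q$ with $\limsup_n\sum_j\Prob(\psi_j\notin Q)<\eps$. Divide $I$ into $p$ intervals $J$ such that $C^2\sum_J\lambda(J)^2<\eps$. The set $(NQN)^p$ is compact. By \eqref{e:lambdan} and \eqref{e:exit2}, there is thus a compact $Q_\eps\subset S$ such that
\begin{equation}\label{e:max}
\Prob(\Phi^n_{r,t}\in Q_\eps\text{ for all }r\le t)\ge1-2\eps
\end{equation}
for all $t$ and all large $n$.

By \eqref{e:exit1}, $\Phi^n_{s_n,t_n}\to\id$ in probability whenever $t_n-s_n\to0$. Together with \eqref{e:max}, this shows that the laws of $\Phi^n_{s,t}$ are tight and asymptotically equicontinuous in $(s,t)$. Hence every subsequence of the array has a further subsequence which converges to a CH $(\nu_{s,t})$. This CH is conservative: pass to the limit in \eqref{e:exit2} and sum over a fine partition. We work along such a subsequence and write $P^\nu$ for the operators of $(\nu_{s,t})$.

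\smallskip\noindent
\emph{The equation.} Apply \eqref{C1}, \eqref{C2} and \eqref{C3} to the three terms on the right of \eqref{e:taylor}. The last term is $o(\beta)$ at $\id$, so by \eqref{e:lambdan} it may be cut off near $\id$ with an arbitrarily small error. We find that
\[
\sum_{(s,t]}\E R_\zeta(\chi_j)\to L_{s,t}[\zeta]
\]
for each $\zeta$. Now let $\zeta(\cdot)$ be a continuous path in $\cF_h\times K$, and suppose that the distance between $\zeta_{n,j}$ and $\zeta(t_{n,j})$ tends to zero uniformly in $j$. Approximate the path by step functions, and use \eqref{e:Rcont}, \eqref{e:Lcont} and conservativity. This gives
\begin{equation}\label{e:sums}
\sum_{(s,t]}\E R_{\zeta_{n,j}}(\chi_j)\to\int_s^tL(dr)[\zeta(r)].
\end{equation}

Let $u\in\cF_h$ and $u^n_r=\E[u\circ\Phi^n_{s,r}]$. Then $u^n_{t_j}=\E[u^n_{t_j-}\circ\chi_j]\circ m_j$. Telescoping, we get
\[
u^n_t\bigl((g^n_t)^{-1}(\bz)\bigr)-u\bigl((g^n_s)^{-1}(\bz)\bigr)=\sum_{(s,t]}\E R_{\zeta_{n,j}}(\chi_j),
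\qquad\zeta_{n,j}=\bigl(u^n_{t_j-},(g^n_{t_j-})^{-1}(\bz)\bigr).
\]
By \eqref{e:sums}, $P^\nu$ satisfies \eqref{e:main}, even with $h$ replaced by any $u\in\cF_h$.

\smallskip\noindent
\emph{Uniqueness.} Let $(\mu_{s,t})$ be any CH with the given generator, and let $P$ be its operators. Fix $s<t$ and put $u_r=P_{s,r}h$. For a partition $s=r_0<\dots<r_p=t$, put
\[
e_i=P^\nu_{r_{i-1},r_i}u_{r_{i-1}}-u_{r_i}.
\]
The two integral equations give
\[
e_i\circ g_{r_i}^{-1}=\int_{r_{i-1}}^{r_i}\Bigl(L(dr)\bigl(P^\nu_{r_{i-1},r}u_{r_{i-1}}-u_r\bigr)\Bigr)\circ g_r^{-1}.
\]
The two functions in the inner bracket belong to $\cF_h$. They become uniformly close as the mesh tends to zero. By \eqref{e:Lcont}, $\sum_i\|e_i\|_K\to0$ for every compact $K$.

Take independent maps $f_i\sim\nu_{r_{i-1},r_i}$. Put $\by_p=\bz$ and $\by_{i-1}=f_i(\by_i)$. By \eqref{e:max} and the portmanteau theorem, all $\by_i$ lie in $K=Q_\eps(\bz)$ with probability at least $1-2\eps$. As $i$ decreases, the increments of $u_{r_i}(\by_i)$ have conditional means $e_i(\by_i)$. Stopping at the first exit from $K$, we obtain
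\[
|P^\nu_{s,t}h(\bz)-P_{s,t}h(\bz)|=|\E u_{r_0}(\by_0)-u_{r_p}(\by_p)|\le\sum_i\|e_i\|_K+4\eps\|h\|_\infty.
\]
Hence $P^\nu=P$. Test functions determine probability measures on $S$, so $\nu_{s,t}=\mu_{s,t}$. In particular, all subsequential limits of the array coincide.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{p:exist}
Every generator is the limit of the characteristics of an infinitesimal array, factorized by its centers.
\end{proposition}

\begin{proof}
Divide $(0,T]$ into $n$ equal intervals $J=(s,t]$, and let $V_J,A_J$ be the increments of $V,A$. Put
\[
p_J=\Pi(\{\beta>\eps_n\}\times J),\qquad b_J=\int_{\{\beta>\eps_n\}\times J}\xi\,d\Pi.
\]
As $\Pi$ has no atoms in time, we may let $\eps_n\downarrow0$ so slowly that $\sum_Jp_J^2\to0$. For large $n$, place four independent maps in each $J$:
\begin{enumerate}
\item the nonrandom map $\id+w(e^{V_J})$;
\item the map $e^Z$, where $Z=A_J^{1/2}\sigma\in\fg$ and $\sigma$ is a vector of independent symmetric signs;
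\item a map with law $\mathbf 1_{\{\beta>\eps_n\}}\Pi(\,\cdot\times J)+(1-p_J)\delta_{\exp(-b_J/(1-p_J))}$;
\item the automorphism $g_s^{-1}g_t$.
\end{enumerate}
The first three satisfy $\E\xi=0$ and so have center $\id$. The fourth is its own center. Hence $g^n\to g$.

For small $v\in W_0$ we have $\xi(e^v)=O(\|v\|^2)$, and $w(e^v)=v+O(\|v\|^2)$ locally uniformly. Also $\sum_J\|V_J\|^2\to0$ by \eqref{e:ell}. So the maps (1) contribute the term $V_t$ in \eqref{C1}, and nothing else. The maps (2) contribute only the term $A_t$ in \eqref{C2}. Since $\|b_J\|\le Cp_J$, the maps (3) contribute the three integrals with respect to $\Pi$.
\end{proof}

\section{From hemigroups to generators}\label{s:nec}

We now show that the characteristics of a convergent array are relatively compact. We first do this for conservative arrays, and then prove that convergent univalent arrays are conservative.

\subsection{Compactness of characteristics}

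\begin{lemma}\label{l:compact}
Consider a factorized array such that $(\chi_j)$ is conservative and
\begin{equation}\label{e:equi}
\lambda^n(s_n,t_n]\to0,\quad(g^n_{s_n})^{-1}g^n_{t_n}\to\id\qquad\text{whenever }0\le t_n-s_n\to0.
\end{equation}
Then the characteristics converge to a generator along a subsequence.
\end{lemma}

\begin{proof}
Dividing $I$ into finitely many short intervals, we see that $\lambda^n(0,T]$ is bounded and that the $g^n_t$ lie in a compact set. The measures
\[
\sum_j\beta(\phi)\,\Prob(\chi_j\in d\phi)\otimes\delta_{t_j}(dr)
\]
on $S\times I$ are bounded and tight. Along a subsequence they converge weakly to a measure $M$, which has no atoms in time by \eqref{e:equi}. Let $\Pi=\beta^{-1}M$ on $(S\setminus\{\id\})\times I$. Then \eqref{C3} holds.

By \eqref{e:w}, \eqref{e:equi} and the theorems of Montel and Arzel\`a--Ascoli, we may assume that $g^n$ and the sums in \eqref{C1} and \eqref{C2} converge uniformly to continuous limits. Define $g,V,A$ by these limits.

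Let $F_\eps\colon S\to[0,1]$ be continuous, equal to $1$ near $\id$, and supported in $\{\beta\le\eps\}$. By \eqref{C3},
\[
V_t-V_s=\lim_{\eps\to0}\lim_{n\to\infty}\sum_{(s,t]}\E[F_\eps(\chi_j)w(\chi_j)].
\]
The same formula holds for $A_t-A_s$, with $\xi\otimes\xi$ in place of $w$. So $A_t-A_s\ge0$. The $\|\cdot\|_K$-distance to the convex cone $W_0$ is a sublinear functional. By Lemma~\ref{l:w} and the bound on $\lambda^n$, it vanishes at $V_t-V_s$ for every $K$. As $W_0$ is closed, $V_t-V_s\in W_0$.
\end{proof}

\begin{proposition}\label{p:apriori}
Suppose that a conservative array converges to a CH. If it is factorized by its centers, then it satisfies the assumptions of Lemma~\ref{l:compact}.
\end{proposition}

\begin{proof}
The centers $m_j$ tend to $\id$ uniformly in $j$. Hence $(\chi_j)$ is infinitesimal and conservative.

Suppose that \eqref{e:equi} fails. After passing to a subsequence, we keep only the entries in an interval $(s_n,t_n]$ of vanishing length, and renumber them from $1$. Put
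\[
\sigma_j=\sum_{i\le j}\E\beta(\chi_i),\qquad\gamma_j=m_1\cdots m_j.
\]
There are $\eta\in(0,1/2)$ and a compact neighborhood $N_G$ of $\id$ in $G$ such that each row has a first index $j=j_n$ with
\begin{equation}\label{e:bad}
\sigma_j>\eta\quad\text{or}\quad\gamma_j\notin N_G.
\end{equation}
Discard the later entries. For large $n$ we then have $\sigma_{j_n}\le1$, and all $\gamma_j$ lie in $N_G^2$.

Give the $j$th entry the new time $\sigma_j+j/j_n$. This defines a factorized array on $[0,2]$, whose associated objects we mark with a tilde. Since the original array converges to a CH and $t_n-s_n\to0$, the new array converges to the trivial CH $(\delta_{\id})$. By construction,
\[
\tilde\lambda^n(s,t]\le t-s+\max_j\E\beta(\chi_j).
\]
If $0\le t'_n-s'_n\to0$, then \eqref{e:exit1} gives
\[
\tilde g^n_{s'_n}\circ\tilde\Phi^n_{s'_n,t'_n}\circ(\tilde g^n_{t'_n})^{-1}\to\id
\]
in probability. The middle factor also tends to $\id$, and the outer ones stay in a compact set. So the new array satisfies \eqref{e:equi}.

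By Lemma~\ref{l:compact}, its characteristics converge to a generator along a subsequence. By Proposition~\ref{p:conv}, this is a generator of the trivial CH. By Proposition~\ref{p:uniq}, it equals $(\id,0,0,0)$. Thus $\gamma_{j_n}\to\id$, and $\sigma_{j_n}\to0$ by \eqref{e:lambdan}. This contradicts \eqref{e:bad}.
\end{proof}

\subsection{Univalent arrays do not jump to the boundary}

The next proof follows the preimage of a point under $\Phi^n_{0,r}$. Univalence makes this preimage an adapted process.

\begin{proposition}\label{p:univ}
An array in $\Uni$ which converges to a CH on $\Uni$ is conservative.
\end{proposition}

\begin{proof}
Let $\eps\in(0,1/3)$. All estimates below are for large $n$. Choose a compact $Q_0\subset\Uni$ with
\begin{equation}\label{e:u1}
\Prob(\Phi^n_{0,T}\notin Q_0)\le\eps.
\end{equation}
If $z_0$ is the center of $B$, then $\phi(z_0)\in\psi(B)$ for all $\psi$ near a given $\phi\in\Uni$. By compactness, there is a finite set $Z\subset D$ which meets $\phi(B)$ for every $\phi\in Q_0$.

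Fix a compact neighborhood $N$ of $\id$. Choose a grid $0=s_0<\dots<s_p=T$ so fine that
\[
\Prob(\Phi^n_{r,s_i}\notin N)\le\eps/|Z|,\qquad s_{i-1}\le r\le s_i.
\]
Then choose a compact $K_1\subset D$ containing $Z$ such that
\begin{equation}\label{e:u2}
\Prob(\Phi^n_{s_i,T}(B)\not\subset K_1\text{ for some }i)\le\eps.
\end{equation}
Put $K_2=N(K_1)$.

For $b\in Z$, let $\tau_b$ be the first time $r$ at which $(\Phi^n_{0,r})^{-1}(b)$ exists and lies outside $K_2$, with $\tau_b=\infty$ if there is no such time. This is a stopping time with finitely many values. Let $\bar\tau_b$ be the first grid point not less than $\tau_b$. The entries after $\tau_b$ are independent of the past, so
\begin{equation}\label{e:u3}
\Prob\bigl(\tau_b\le T\text{ and }\Phi^n_{\tau_b,\bar\tau_b}\notin N\text{ for some }b\in Z\bigr)\le\eps.
\end{equation}

Suppose that none of the events in \eqref{e:u1}--\eqref{e:u3} occurs. Take $y\in B$ with $b:=\Phi^n_{0,T}(y)\in Z$. By univalence, $y_r:=\Phi^n_{r,T}(y)$ equals $(\Phi^n_{0,r})^{-1}(b)$ for every $r$. If $\tau_b\le T$, then
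\[
y_{\tau_b}=\Phi^n_{\tau_b,\bar\tau_b}(y_{\bar\tau_b})\in N(K_1)=K_2,
\]
which is impossible. Hence all $y_r$ lie in $K_2$.

The Jacobians of all self-maps of $D$ are bounded on $K_2$ by one constant $C$. Those of the maps in $Q_0$ are bounded below on $B$ by some $c>0$. The chain rule for $\Phi^n_{0,T}=\Phi^n_{0,t_j-}\circ\phi_j\circ\Phi^n_{t_j,T}$ gives
\[
c\le C^2|\det\phi_j'(y_{t_j})|
\]
for every $j$. Thus all $\phi_j$ lie in a fixed compact set $Q$ of the form \eqref{e:cpt}, with probability at least $1-3\eps$. By independence, $\sum_j\Prob(\phi_j\notin Q)\le-\log(1-3\eps)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:LK}]
By Propositions~\ref{p:conv} and \ref{p:exist}, each generator belongs to a unique CH, and this CH is conservative.

Conversely, take a CH as in the theorem. Its standard array is conservative, by Proposition~\ref{p:univ} if $S=\Uni$ and by assumption if $S=\Hol$. By Proposition~\ref{p:apriori} and Lemma~\ref{l:compact}, the characteristics converge to a generator along a subsequence. The CH has this generator by Proposition~\ref{p:conv}, and no other by Proposition~\ref{p:uniq}.
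\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lim}]
Sufficiency is Proposition~\ref{p:conv}. If the array converges, the preceding argument applies to each of its subsequences. It yields a further subsequence along which the characteristics converge to the unique generator of the limit. Hence they converge along the whole sequence.
\end{proof}

We say that a sequence of generators converges to a generator if the paths $g$ converge uniformly and the right-hand sides of \eqref{C1}--\eqref{C3} converge for each $t$.

\begin{corollary}\label{c:homeo}
A sequence of CHs on $\Uni$ converges weakly to a CH on $\Uni$, uniformly in $(s,t)$, if and only if the generators converge to the generator of that CH.
\end{corollary}

\begin{proof}
By \eqref{e:w} and \eqref{e:lambdan}, the convergence in \eqref{C1} and \eqref{C2} is automatically uniform in $t$. Condition \eqref{C3} amounts to weak convergence of finite measures on $S\times I$, after multiplication by each of countably many cutoffs. The same is true for sequences of generators. So one metric describes both kinds of convergence.

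By Propositions~\ref{p:conv} and \ref{p:exist}, we can choose an infinitesimal array whose $n$th row approximates both the $n$th CH and its generator within $1/n$. Apply Theorem~\ref{t:lim} to this array.
\end{proof}

\section{Applications}\label{s:app}

We specialize first to deterministic chains and then to stationary ones. The last two subsections concern the half-plane.

\subsection{The Loewner equation without absolute continuity}

The following is the counterpart of the main theorem of \cite{HHM} in any dimension and without a fixed point.

\begin{theorem}\label{t:det}
Let $D$ be any bounded domain. Let $(f_{s,t})$ be a continuous family of holomorphic self-maps with $f_{s,s}=\id$ and $f_{s,t}\circ f_{t,u}=f_{s,u}$. Then $(\delta_{f_{s,t}})$ is a CH on $\Uni$, and such families correspond bijectively to the generators $(g,V,0,0)$. The maps $\psi_{s,t}=g_s\circ f_{s,t}\circ g_t^{-1}$ satisfy
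\begin{equation}\label{e:loewner}
\psi_{s,t}(z)=z+\int_s^t\psi_{s,r}'(z)\,\bigl((g_r)_*V(dr)\bigr)(z),
\end{equation}
where $(g_r)_*$ is the push-forward of vector fields. In particular, they are locally Lipschitz in the time scale $t+\ell(V_t)$.
\end{theorem}

\begin{proof}
Univalence follows from a standard argument. Suppose that $f_{s,t}(z)=f_{s,t}(z')$ with $z\ne z'$, and let $r<t$ be the largest time with $f_{r,t}(z)=f_{r,t}(z')$. For $r'$ slightly larger than $r$, the distinct points $f_{r',t}(z)$ and $f_{r',t}(z')$ lie in a small ball on which $f_{r,r'}$ is injective. This is a contradiction.

The standard array is nonrandom and infinitesimal, so $\xi(\chi_j)=0$. Theorem~\ref{t:lim} gives $\Pi=0$ and $A=0$. Conversely, if $A=0$ and $\Pi=0$, the array in Proposition~\ref{p:exist} is nonrandom, and so is its limit.

Equation \eqref{e:loewner} is \eqref{e:main} for test functions which agree with the real coordinates of $g_s$ on a sufficiently large compact set. With \eqref{e:ell}, it gives $\|\psi_{s,t}-\id\|_K\le C_K\ell(V_t-V_s)$.
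\end{proof}

\subsection{Stationary increments}

A \emph{convolution semigroup} is a weakly continuous family $(\mu_t)_{t\ge0}$ with $\mu_0=\delta_{\id}$ and $\mu_s*\mu_t=\mu_{s+t}$. We put $\mu_{s,t}=\mu_{t-s}$ and $P_t=P_{0,t}$.

\begin{theorem}\label{t:hunt}
Convolution semigroups on $\Uni$ correspond bijectively to triples $(v,a,\Lambda)$. Here $v\in W$, $a$ is a positive semidefinite matrix, and $\Lambda$ is a measure on $\Uni\setminus\{\id\}$ with $\int\beta\,d\Lambda<\infty$. The correspondence is given by $\partial_tP_th=\cL P_th$, where
\begin{equation}\label{e:hunt}
\cL u=vu+\frac12\sum_{i,j}a^{ij}X_iX_ju+\int\bigl(u\circ\phi-u-\xi(\phi)u\bigr)\,\Lambda(d\phi).
\end{equation}
If $D$ is taut, the same holds for conservative convolution semigroups on $\Hol$.
\end{theorem}

\begin{proof}
By uniqueness, the generators on the intervals $[0,T]$ are consistent. By \eqref{e:main}, shifting a CH by time $c$ replaces $g_t$ by $g_c^{-1}g_{c+t}$ and $L_{s,t}$ by $L_{c+s,c+t}$. By Theorem~\ref{t:LK}, the CH is therefore stationary exactly when
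\[
g_t=e^{tX},\qquad V_t=tv_0,\qquad A_t=ta,\qquad\Pi=\Lambda\otimes dt,
\]
for some $X\in\fg$ and $v_0\in W_0$. For such a generator, \eqref{e:main} is the integrated form of $\partial_tP_th=\cL P_th$ with $v=X+v_0$.
\end{proof}

\begin{proposition}\label{p:iid}
Let $S=\Hol$, and let $\cL$ be as in \eqref{e:hunt}. Suppose that random maps $\phi_n$ satisfy $n(\E[h\circ\phi_n]-h)\to\cL h$ pointwise for every test function $h$. Then the array of independent copies of $\phi_n$, placed at the times $j/n$, converges to the convolution semigroup of $\cL$.
\end{proposition}

\begin{proof}
Let $0\le h_0\le1$ be a test function equal to $1$ near $\bo$. The finite measures $n(1-h_0(\phi(\bo)))\Prob(\phi_n\in d\phi)$ converge vaguely to $(1-h_0(\phi(\bo)))\Lambda(d\phi)$, by the assumption and the Stone--Weierstrass theorem. Their total masses converge too. So $n\E F(\phi_n)\to\int F\,d\Lambda$ for all $F$ as in \eqref{C3}.

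Near $\id$, the components of $\xi$, $\xi\otimes\xi$ and $w(\cdot)(z)$ have the form $h(\phi(\bz))$. With $X=\pi v$, it follows that
\begin{gather*}
n\E\xi(\phi_n)\to X,\qquad n\E[\xi(\phi_n)\otimes\xi(\phi_n)]\to a+\int\xi\otimes\xi\,d\Lambda,\\
n\E w(\phi_n)\to v-X+\int w\,d\Lambda.
\end{gather*}
In particular, $n\E\beta(\phi_n)$ is bounded. So the last limit holds in $\cO$, by \eqref{e:w}.

By \eqref{e:center}, the center $e^{Y_n}$ of $\phi_n$ has $Y_n=O(1/n)$. For $\chi_n=\phi_n\circ e^{-Y_n}$, Taylor's formula gives
\[
\E[h\circ\chi_n]=\E[h\circ\phi_n]-Y_nh+o(1/n).
\]
Taking $h=\Xi$ and evaluating at $\bo$, we get $nY_n\to X$. Thus $\chi_n$ satisfies the assumption with $\cL-X$ in place of $\cL$. The limits above, applied to $\chi_n$, are \eqref{C1}--\eqref{C3}. Proposition~\ref{p:conv} completes the proof.
\end{proof}

\subsection{Scale invariance and SLE}

From now on the domain is $\C^+$, so that $\fg$ is spanned by the fields $1,z,z^2$. Let $\mathsf g_t$ be the chordal Loewner maps driven by $\sqrt\kappa B_t$, where $B_t$ is a standard Brownian motion. By $\mathrm{SLE}_\kappa$ we mean the convolution semigroup of the laws of $f_t(z)=\mathsf g_t^{-1}(z+\sqrt\kappa B_t)$. By It\^o's formula, its triple has $v(z)=-2/z$ and $\Lambda=0$, and the second-order term of \eqref{e:hunt} is $\frac\kappa2X^2$ with $X\equiv1$.

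Put $\theta_c\phi(z)=c\phi(z/c)$. For $\alpha>0$, a convolution semigroup is called \emph{$\alpha$-stable} if $\theta_c$ carries $\mu_t$ to $\mu_{c^\alpha t}$ for all $c,t>0$.

\begin{theorem}\label{t:sle}
Let $(\mu_t)$ be a nontrivial $\alpha$-stable convolution semigroup of univalent self-maps of $\C^+$. Then $\alpha\le2$.
\begin{enumerate}
\item If $\alpha=2$, then up to a linear time-change, $(\mu_t)$ is either $\mathrm{SLE}_\kappa$ for some $\kappa\ge0$ or the law of $z\mapsto z+B_t$.
\item If $\alpha<2$, then $a=0$ and $\Lambda$ is carried by reciprocal Cauchy transforms. If moreover $\Lambda=0$, then $\mu_t$ is the point mass at $(z^\alpha+\alpha Ct)^{1/\alpha}$ for a constant $C$.
\end{enumerate}
\end{theorem}

The last maps are the reciprocal Cauchy transforms of the strictly stable laws of monotone probability.

\begin{proof}
We have $\cL h=\lim_{t\to0}(P_th-h)/t$. So conjugation by $z\mapsto cz$ multiplies $\cL$ by $c^\alpha$. Reading off $\Lambda$ and $a$ as in Proposition~\ref{p:uniq}, we get
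\[
(\theta_c)_*\Lambda=c^\alpha\Lambda,\qquad(\theta_c\otimes\theta_c)a=c^\alpha a.
\]
Since $\theta_c$ multiplies the field $z^j$ by $c^{1-j}$, and $a$ is positive semidefinite, $a$ is a nonnegative multiple of $1\otimes1$. It vanishes unless $\alpha=2$.

\smallskip\noindent
\emph{The case $\Lambda\ne0$.} We show that $\alpha<2$. Put $\theta=\theta_{1/2}$ and $E=\{\beta>\eps\}$. Then $\sum_{n\ge0}\Lambda(\theta^{-n}E)<\infty$ for every $\eps>0$. By the Borel--Cantelli lemma, $\theta^n\phi\to\id$ for $\Lambda$-almost every $\phi$. Such a map satisfies $\phi(iy)/(iy)\to1$. Hence it is a reciprocal Cauchy transform, with Nevanlinna representation
\[
\phi(z)=z+b+\int_\R\Bigl(\frac1{x-z}-\frac x{1+x^2}\Bigr)\rho(dx).
\]

Choose $\eps$ with $\Lambda(E)>0$, and let $E_0=\{\phi\in E:\theta^n\phi\notin E\text{ for all }n\ge1\}$. The sets $\theta^{-n}E_0$ cover almost all of $E$, so $\Lambda(E_0)>0$. The sets $\theta^nE_0$ are disjoint, so
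\[
\int_{E_0}\sum_{n\ge0}2^{n\alpha}\beta(\theta^n\phi)\,\Lambda(d\phi)=\sum_{n\ge0}\int_{\theta^nE_0}\beta\,d\Lambda<\infty.
\]
It therefore suffices to prove that $\liminf_{y\to\infty}y^2\beta(\theta_{1/y}\phi)>0$ for each $\phi\ne\id$ of the above form.

If $\rho=0$, then $\theta_{1/y}\phi(z)=z+b/y$, and we use \eqref{e:beta}. Otherwise, consider $\Delta(\phi)=1-|\phi'(i)|/\Im\phi(i)$. This quantity is unchanged when $\phi$ is composed on the left with an automorphism. So $\Delta\le C\beta$ by \eqref{e:w} and Cauchy's estimate. Write $\rho=\rho_1+\rho_2$ as a sum of nonnegative measures, with $\rho_1\ne0$ compactly supported. For large $y$ we have $|1+\int(x-iy)^{-2}\rho_1(dx)|\le1$. Therefore
\[
|\phi'(iy)|\le1+\int\frac{\rho_2(dx)}{x^2+y^2}=\frac{\Im\phi(iy)}y-\int\frac{\rho_1(dx)}{x^2+y^2}.
\]
This gives $\liminf_{y\to\infty}y^2\Delta(\theta_{1/y}\phi)\ge\rho_1(\R)>0$, as required.

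\smallskip\noindent
\emph{The case $\Lambda=0$.} Now $\theta_cv=c^\alpha v$, so $v(z)=Cz^{1-\alpha}$. The number $Cz^{-\alpha}$ is never negative for $z\in\C^+$, since otherwise a trajectory of $v$ would reach $0$ along a ray in finite time. If $\alpha>2$, this forces $C=0$, and the semigroup is trivial. If $\alpha=2$, it forces $C\le0$, and (1) follows from the uniqueness in Theorem~\ref{t:hunt}. If $\alpha<2$, then $\mu_t$ is the point mass at $e^{tv}$, which gives (2).
\end{proof}

\subsection{A central limit theorem for random measures}

Write $\mathrm M(\mu)$, $\mathrm V(\mu)$ and $F_\mu$ for the mean, the variance and the reciprocal Cauchy transform of a probability measure $\mu$ on $\R$. Monotone convolution is given by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$. For nonrandom measures, the next result is the arcsine central limit theorem of monotone probability. For compositions of slit maps driven by a random walk, convergence to SLE is due to Bauer \cite{Bau}.

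\begin{theorem}\label{t:clt}
Let $\mu_1,\mu_2,\dots$ be i.i.d.\ random probability measures on $\R$ such that $\E\int x^2\,\mu_1(dx)<\infty$, $\E\mathrm M(\mu_1)=0$ and $\sigma^2:=\E\mathrm V(\mu_1)>0$. Then the random maps
\[
z\longmapsto n^{-1/2}F_{\mu_1\rhd\dots\rhd\mu_{\lfloor nt\rfloor}}(\sqrt n\,z)
\]
converge in law, locally uniformly in $t$, to $\mathrm{SLE}_\kappa$ at time $\sigma^2t/2$, where
\[
\kappa=\frac{2\,\E[\mathrm M(\mu_1)^2]}{\sigma^2}.
\]
\end{theorem}

\begin{proof}
Abbreviate $\mathrm M=\mathrm M(\mu_1)$ and $\mathrm V=\mathrm V(\mu_1)$. There is a measure $\rho$ of mass $\mathrm V$ with $F_{\mu_1}(z)=z-\mathrm M+\int(x-z)^{-1}\rho(dx)$; see \cite[Section~3.2]{HHM}. So $\phi_n=\theta_{1/\sqrt n}F_{\mu_1}$ has the form
\[
\phi_n(z)=z-\frac{\mathrm M}{\sqrt n}+\frac{r_n(z)}n,\qquad|r_n(z)|\le\frac{\mathrm V}{\Im z},\qquad r_n(z)\to-\frac{\mathrm V}z.
\]
Let $v(z)=-\sigma^2/z$ and $X\equiv1$. For a test function $h$, Taylor's formula and dominated convergence give
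\begin{align*}
n\E\bigl[h(\phi_n(\bz))-h(\bz-\mathrm M/\sqrt n)\bigr]&\to vh(\bz),\\
n\E\bigl[h(\bz-\mathrm M/\sqrt n)-h(\bz)\bigr]&\to\tfrac12\E[\mathrm M^2]\,X^2h(\bz).
\end{align*}
The sum of these limits is $\sigma^2/2$ times the operator \eqref{e:hunt} of $\mathrm{SLE}_\kappa$, applied to $h$. Proposition~\ref{p:iid} gives the conclusion.
\end{proof}

\end{document}
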